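\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hs}{\mathcal H}
\newcommand{\DV}{\Delta_{\mathbb V}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Frame flows with potentials]{Spectral theory of frame flows with potentials on closed hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
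Let $X$ generate the frame flow of a closed hyperbolic $n$-manifold and let $V$ be any smooth function on the frame bundle. We prove that, at high frequency, the resolvent of $-X+V$ is uniformly bounded without loss of derivatives exactly outside an explicit family of vertical bands. The semigroup is quasi-compact, and in dimension $3$ the bands are the essential spectrum. This extends and sharpens the resolvent estimate of \cite{Na}, where $V=0$. We also show that the finiteness of the set of poles stated there fails in every dimension $n\ge4$: real resonances can accumulate to the right of the first critical line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M=\Gamma\backslash\HH^n$ be a closed connected oriented hyperbolic manifold with $n\ge3$, and put $d=n-1$, $\rho=d/2$. The \emph{frame flow} $(\Phi_t)$ transports an oriented orthonormal frame along the geodesic tangent to its first vector. It extends the geodesic flow to the $SO(d)$-bundle $FM\to SM$. Both its generator $X$ and the fibers are neutral directions, so the Fredholm theory of Anosov flows does not apply directly.

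Namazi \cite[Theorem 1.2]{Na} states that the resolvent of $X$ continues meromorphically off the lines $\Re z=-\rho-k$, $k\in\mathbb Z_{\ge0}$, and that each strip between them contains finitely many poles at distance at least $\varepsilon$ from the lines. For large $|\Im z|$ the resolvent is bounded there at the cost of a power of $|\Im z|$ and of some vertical derivatives. That paper asks whether these losses can be removed. It also asks how to define resonances for $-X+V$ when $V$ is not constant on the fibers, in which case its Fourier decomposition is unavailable. We answer both questions for smooth $V$, and we decide in which dimensions the finiteness statement holds.

\medskip
\textbf{Statement of the main results.} Let $V\in C^\infty(FM;\C)$ and $P=-X+V$. Set
\[
V_-=\lim_{T\to\infty}\min_{FM}\frac1T\int_0^T\Re V\circ\Phi_t\,dt,\qquad
V_+=\lim_{T\to\infty}\max_{FM}\frac1T\int_0^T\Re V\circ\Phi_t\,dt,
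\]
and define the \emph{bands}
\[
\mathcal B=\bigcup_{k\in\mathbb Z_{\ge0}}\{z\in\C:\ V_-\le\Re z+\rho+k\le V_+\}.
\]
For even $s\ge2$ we construct a Hilbert space $\Hs^s$, independent of $V$, such that $H^s(FM)\subset\Hs^s\subset H^{-s}(FM)$ and $P$ generates a strongly continuous group on $\Hs^s$. The \emph{essential spectrum} is the set of $z$ for which $P-z$ is not Fredholm.

\begin{theorem}[Band structure and uniform estimates]\label{thm:main}
Consider $P$ on $\Hs^s$ and let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] There are $C,T>0$ such that $P-z$ is invertible and
\[
\|(P-z)^{-1}\|_{\mathcal L(\Hs^s)}\le C
\]
whenever $\Re z\ge V_+-s+\varepsilon$, $\dist(z,\mathcal B)\ge\varepsilon$ and $|\Im z|\ge T$. If $V=0$ one can take $T=\varepsilon$.
\item[(ii)] If $z\in\mathcal B$ and $\Re z>V_+-s$, then $\|(P-z+i\lambda)^{-1}\|_{\mathcal L(\Hs^s)}\to\infty$ as $\lambda\to\pm\infty$, the norm being infinite on the spectrum.
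\item[(iii)] The resolvent is meromorphic in $\{\Re z>V_+-1\}$, with poles of finite rank. Finitely many of them satisfy $\Re z\ge V_+-1+\varepsilon$.
\item[(iv)] If $n=3$, the essential spectrum in $\{\Re z>V_+-s\}$ is exactly the part of $\mathcal B$ in this half-plane. The resolvent is meromorphic on the rest of the half-plane, and has finitely many poles with $\Re z\ge V_+-s+\varepsilon$ and $\dist(z,\mathcal B)\ge\varepsilon$.
\end{enumerate}
\end{theorem}

Let $\DV$ be the Laplacian of the fibers. If $V$ is constant on the fibers, $\DV$ commutes with $P$, so (i) also holds on $(1+\DV)^{-m/2}\Hs^s$ for every real $m$. These spaces play the role of the two-parameter scale of \cite{Na}.

\begin{corollary}\label{cor}
If $\gamma>V_+-1$ is not the real part of a pole, and $\Pi_j$ are the finite rank spectral projectors at the poles $z_j$, then
\[
e^{tP}=\sum_{\Re z_j>\gamma}e^{tP}\Pi_j+\mathcal O_{\mathcal L(\Hs^s)}(e^{\gamma t}),\qquad t\ge0.
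\]
\end{corollary}

One would like (iv) to hold in every dimension. It does not, even for $V=0$. In that case the resolvent restricted to an eigenspace of $\DV$ is meromorphic on $\C$ (Lemma \ref{lem:modes}). As in \cite{Na}, we call its poles \emph{resonances}. Note that $-1>-\rho$ when $n\ge4$.

\begin{theorem}[Real resonances]\label{thm:real}
Let $n\ge4$ and $V=0$.
\begin{enumerate}
\item[(i)] If $M$ contains a closed immersed totally geodesic hypersurface, then $-1$ is in the essential spectrum of $-X$ on $\Hs^s$. So the half-plane in Theorem \ref{thm:main}(iii) is optimal.
\item[(ii)] For every $\varepsilon\in(0,\frac12)$ there is a closed oriented hyperbolic $n$-manifold with infinitely many distinct resonances in $(-1-\varepsilon,-1)$. Its resolvent $C^\infty(FM)\to\mathcal D'(FM)$ has no meromorphic continuation to $\{\Re z>-\rho\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
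Part (ii) contradicts \cite[Theorem 1.2(i)]{Na} for $n\ge4$, for the following reason. At a covector with flow component $\lambda$ and vertical component $\mu\in\mathfrak{so}(d)$, the stable and unstable directions are paired by the matrix $2(\lambda+\mu)$. The local parametrization in \cite[\S5.2]{Na} needs this matrix to be invertible, while the transversality lemma there only shows that it has no zero column. For $\lambda=0$ its rank can be $2$. By Theorem \ref{thm:main}, the failure is confined to the real axis and does not occur for $n=3$.
\end{remark}

\textbf{Existing results.} Exponential mixing of the frame flow is due to Moore \cite{Mo} for hyperbolic manifolds. Wu \cite{Wu} recently proved it for all ergodic frame flows in negative curvature. Guillarmou and K\"uster \cite{GK} continued the resolvent to $\Re z>-1$ for $n=3$, and \cite{Na} follows their approach using the calculus of Ceki\'c and Lefeuvre \cite{CL}. For contact Anosov flows with a potential, the band structure and uniform estimates are due to Faure and Tsujii \cite{FT}; see also \cite{Dy,CG}. Theorem \ref{thm:main} is the counterpart of their result for the frame flow.

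For $V=0$, the value $-1$ is known as the slowest decay rate of non-spherical complementary series. See \cite{DFG}, and \cite{EO,KKS} for gaps at the top of the spectrum. Theorem \ref{thm:real}(i) is a spectral form of the construction of cohomology classes from hypersurfaces \cite{Mi,TW}. We know of no earlier example as in Theorem \ref{thm:real}(ii).

\medskip
\textbf{The strategy.}
\begin{itemize}
\item Our norm measures unstable derivatives in a negative Sobolev norm along stable leaves. It is an $L^2$ version of the norms of Gou\"ezel and Liverani \cite{GL}. The potential commutes with it up to a small error.
\item An energy identity reduces the estimates to bounded stable frequencies. There, a bound on one more unstable derivative forces the stable frequency to be uniformly distributed, which produces the shift by $\rho$. This is the mechanism of \cite{Dy}. We obtain it from the symmetry of the Casimir operator.
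\item At large vertical frequency only two stable directions are controlled. This produces the shift by $1$.
\item For Theorem \ref{thm:real}, we turn small eigenvalues of the quotient of a hyperplane by its stabilizer into resonances, in the spirit of \cite{BLS}. We then use the doubling construction of \cite{Ag,BT} to find such a quotient with low essential spectrum.
\end{itemize}

\textbf{Perspectives.} We do not treat H\"older potentials. For $n\ge4$ we do not determine the spectrum in $\{|\Im z|<T,\ \Re z\le V_+-1\}$, and Theorem \ref{thm:real} shows that it reflects the totally geodesic geometry of $M$. Parts (ii) and (iv) of Theorem \ref{thm:main} concern the space $\Hs^s$: they do not say that the bands are natural boundaries for smooth observables.

\section{Frame bundle of hyperbolic manifolds}

\subsection{Algebraic description}
Let $e_0,\dots,e_n$ be the standard basis of Minkowski space, with $e_0$ timelike, and let $G=SO_0(1,n)$, so that $FM=\Gamma\backslash G$. Elements of the Lie algebra act as left-invariant vector fields, which are skew-symmetric on $L^2(FM)$. With $E_{ab}$ the elementary matrices, put $A_a=E_{0a}+E_{a0}$ and $J_{ab}=E_{ab}-E_{ba}$ for $1\le a,b\le n$. For $1\le i,j\le d$ put
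\[
X=A_1,\quad S_i=-A_{i+1}-J_{1,i+1},\quad U_i=-A_{i+1}+J_{1,i+1},\quad R_{ij}=J_{i+1,j+1}.
\]
The $S_i$ span the stable bundle, the $U_i$ span the unstable bundle, and
\begin{equation}\label{eq:comm}
\begin{gathered}
{}[X,S_i]=S_i,\qquad[X,U_i]=-U_i,\qquad[S_i,S_j]=[U_i,U_j]=0,\\
[S_i,U_j]=2(\delta_{ij}X+R_{ij}).
\end{gathered}
\end{equation}
The group $SO(d)$ generated by the $R_{ij}$ commutes with $X$ and rotates the vectors $S=(S_i)$ and $U=(U_i)$. With $\DV=-\sum_{i<j}R_{ij}^2$, the Casimir operator is
\begin{equation}\label{eq:cas}
\Omega=\sum_aA_a^2-\sum_{a<b}J_{ab}^2=X^2-dX+S\cdot U+\DV .
\end{equation}
We write $\Pi_K=\mathbf 1_{[0,K^2]}(\DV)$. For $v\in C_c(G)$ we write $v^\Gamma=\sum_{\gamma\in\Gamma}v(\gamma\,\cdot)$, a function on $FM$.

\subsection{Functional calculus along stable leaves}
The operators $D=-iS$ generate a unitary action of $\R^d$, so $a(D)$ is defined for bounded functions $a(\eta)$ on $\R^d$. Fix an even $q\ge2$ and a scale $L\ge1$, and set
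\[
w(\eta)=(1+|\eta|^2/L^2)^{-q/2},\qquad |v|=\|w(D)v\|_{L^2}.
\]
If $a=w$ or $a\in C_c^\infty$, then $a(D)=\int\check a(y)e^{y\cdot S}dy$ with $\check a$ integrable and rapidly decreasing. The derivatives of the maps $e^{y\cdot S}$ grow polynomially in $y$, so $a(D)$ is continuous on $C^\infty(FM)$ and on $\mathcal D'(FM)$. It commutes with $SO(d)$ if $a$ is radial, and
\begin{equation}\label{eq:Xa}
[X,a(D)]=\dot a(D),\qquad \dot a:=\eta\cdot\nabla a .
\end{equation}
By \eqref{eq:comm},
\[
e^{-y\cdot S}U_je^{y\cdot S}=U_j-2\sum_ky_k(\delta_{kj}X+R_{kj})+Q_j(y)\cdot S
\]
with $Q_j$ quadratic. Hence for $F\in C_c^\infty(\R^d)$ there are $G_j\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{eq:UF}
[U_j,F(D)]=2i\sum_k(\partial_kF)(D)(\delta_{kj}X+R_{kj})+G_j(D).
\end{equation}

\begin{lemma}\label{lem:mult}
Let $\phi\in C^\infty(FM)$, and let $a=w$ or $a=\chi(\cdot/L)$ with $\chi\in C_c^\infty(\R^d)$. With $C$ independent of $L$,
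\[
\|a(D)v\|_{L^2}\le C|v|,\qquad\|[a(D),\phi]v\|_{L^2}\le CL^{-1}|v|,\qquad|\phi v|\le C|v|.
\]
\end{lemma}

\begin{proof}
The first bound is clear. The inverse of $w(D)$ is a polynomial of degree $q$ in $S/L$. By the Leibniz rule,
\[
[\phi,w(D)^{-1}]=L^{-1}\sum_{|\beta|<q}(S/L)^\beta\phi_\beta,
\]
with functions $\phi_\beta$ bounded uniformly in $L$. Since $[w(D),\phi]=w(D)[\phi,w(D)^{-1}]w(D)$, the second bound holds for $a=w$, and the third follows. In the other case write $a=\chi_1(\cdot/L)w$ with $\chi_1\in C_c^\infty$. From $\|[e^{y\cdot S},\phi]\|\le C|y|$ we get $\|[\chi_1(D/L),\phi]\|\le C/L$, which gives the second bound.
\end{proof}

\section{Anisotropic spaces for $-X+V$}

\begin{definition}
Let $p\ge1$ be an integer. For $u\in C^\infty(FM)$ let $u_j=L^{-j}U^{\otimes j}u$, where $U^{\otimes j}u$ is the tensor $(U_{i_1}\cdots U_{i_j}u)$. The space $\Hs^{p,q}$ is the completion of $C^\infty(FM)$ for the norm
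\[
\|u\|^2=\sum_{j=0}^p|u_j|^2 .
\]
We set $\Hs^s=\Hs^{s,s}$.
\end{definition}

Different values of $L$ give equivalent norms. A Cauchy sequence converges in $H^{-q}$. If its limit there is zero, then each $w(D)u_j$ tends to zero in $\mathcal D'$, hence in $L^2$. Thus $H^p\subset\Hs^{p,q}\subset H^{-q}$.

The group $SO(d)$ acts unitarily on $\Hs^{p,q}$, and smooth functions act boundedly by Lemma \ref{lem:mult}. By \eqref{eq:comm},
\[
|(e^{-tX}u)_j|=e^{-jt}\|w(e^tD)u_j\|_{L^2},
\]
so $e^{-tX}$ is a strongly continuous group. Its generator has the invariant subspace $C^\infty(FM)$ as a core. The bounded perturbation $P$ generates the group $e^{tP}$ and has the same domain and core. It therefore suffices to prove a priori estimates for smooth functions.

We also use the $SO(d)$-invariant Hilbert norm $|v|_*^2=|v|^2+|Uv|^2$.

\begin{lemma}\label{lem:compact}
Let $F\in C_c^\infty(\R^d)$ be radial, $K>0$ and $j<p$. The map $u\mapsto\Pi_KF(D)u_j$ is compact from the domain of $P$, with its graph norm, to $L^2$.
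\end{lemma}

\begin{proof}
Let $v$ be a component of $u_j$ and $v'=\Pi_Kv$. By invariance of the norms under $SO(d)$, the quantities $|v'|_*$, $|Xv'|$ and $|R_{kl}v'|$ are bounded by a multiple of the graph norm of $u$. By \eqref{eq:Xa} and \eqref{eq:UF}, the derivatives of $F(D)v'$ along $S$, $X$, $R_{kl}$ and $U$ are then bounded in $L^2$. Rellich's theorem concludes.
\end{proof}

\section{Resolvent estimates between the bands}

We work on $\Hs^{p,q}$ with $p,q\ge s$.

\subsection{The energy identity}
Let $\phi=T^{-1}\int_0^T(T-t)V\circ\Phi_t\,dt$. Then
\[
e^\phi Pe^{-\phi}=-X+T^{-1}\int_0^TV\circ\Phi_t\,dt,
\]
and $e^\phi$ is an automorphism of $\Hs^{p,q}$. Given $\delta>0$, we may therefore assume that
\[
v_-\le\Re V\le v_+,\qquad v_\pm:=V_\pm\pm\delta .
\]
We always assume $\Re z\ge v_+-s+\delta$. The \emph{gap condition} is
\begin{equation}\label{eq:gap}
\dist(\Re z+\rho+j,[v_-,v_+])\ge\delta\quad\text{for all integers }j\ge0 .
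\end{equation}
Constants $C$ depend on $\delta,p,q$ and on bounds for finitely many derivatives of $V$, but not on $L$ or $z$.

Let $u$ be smooth, $f=(P-z)u$, and put $\mathcal E=\|u\|\|f\|+L^{-1}\|u\|^2$. Since $U_iX=(X+1)U_i$,
\begin{equation}\label{eq:uj}
(-X+V-j-z)u_j=f_j-r_j,\qquad r_j=L^{-j}[U^{\otimes j},V]u .
\end{equation}
The Leibniz rule and Lemma \ref{lem:mult} give $|r_j|\le CL^{-1}\|u\|$.

Let $a$ be real and as in Lemma \ref{lem:mult}, and let $b=a^2$. Take the real part of the inner product of \eqref{eq:uj} with $b(D)u_j$. We have $\Re\langle-b(D)Xv,v\rangle=\frac12\langle\dot b(D)v,v\rangle$, and Lemma \ref{lem:mult} controls $[a(D),V]$. Hence
\begin{equation}\label{eq:energy}
\big\langle(\Re z+j-\Re V)a(D)u_j,a(D)u_j\big\rangle=\tfrac12\langle\dot b(D)u_j,u_j\rangle+\mathcal O(\mathcal E).
\end{equation}

From now on, $\chi\in C_c^\infty(\R^d;[0,1])$ is radial, nonincreasing in $|\eta|$, and equal to $1$ on $\{|\eta|^2\le2q/\delta\}$.

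\begin{lemma}\label{lem:red}
With $a=\chi(\cdot/L)$, we have $|u_p|^2\le C\mathcal E$ and, for $j<p$,
\[
|u_j|^2\le C\mathcal E+C\|a(D)u_j\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:energy} with the weight $w$, for which $-w\dot w=q\frac{|\eta|^2}{L^2+|\eta|^2}w^2$. This gives $\langle(\sigma_jw^2)(D)u_j,u_j\rangle\le C\mathcal E$, where
\[
\sigma_j(\eta)=\Re z+j-v_++q\frac{|\eta|^2}{L^2+|\eta|^2}.
\]
Since $p\ge s$, we have $\sigma_p\ge\delta$. Since $q\ge s$, we have $\sigma_j\ge\delta-qL^2/(L^2+|\eta|^2)\ge\delta/2-qa^2$ for every $j$.
\end{proof}

In the rest of this section $a=\chi(\cdot/L)$ and $b=a^2$. Adding $\rho\|a(D)u_j\|_{L^2}^2$ to both sides of \eqref{eq:energy} shows that, under the gap condition,
\begin{equation}\label{eq:gapineq}
\delta\|a(D)u_j\|_{L^2}^2\le\tfrac12\big|\langle(\dot b+d\,b)(D)u_j,u_j\rangle\big|+C\mathcal E .
\end{equation}

\subsection{The large $|\Im z|$ case}

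\begin{lemma}\label{lem:casimir}
For $v\in C^\infty(FM)$ and $z\in\C$,
\[
|\Im z|\,\big|\langle(\dot b+d\,b)(D)v,v\rangle\big|\le C|v|\big(|(X+z)v|+L|Uv|\big).
\]
\end{lemma}

\begin{proof}
The symmetric operators $b(D)$ and $\Omega-\DV$ commute. By \eqref{eq:cas}, the number $\langle b(D)(X^2-dX+S\cdot U)v,v\rangle$ is therefore real. By \eqref{eq:Xa},
\[
\langle b(D)X^2v,v\rangle=-\langle b(D)Xv,Xv\rangle-\langle\dot b(D)Xv,v\rangle,
\]
and the first term on the right is real. Thus
\[
\Im\langle(\dot b+d\,b)(D)Xv,v\rangle=\Im\langle b(D)S\cdot Uv,v\rangle .
\]
The right side is $\mathcal O(L|Uv||v|)$. On the left, substitute $Xv=(X+z)v-zv$.
\end{proof}

\begin{proposition}\label{prop:high}
There are $L,T,C$ such that $\|u\|\le C\|(P-z)u\|$ whenever \eqref{eq:gap} holds and $|\Im z|\ge T$. If $V=0$, any $T>0$ is admissible.
\end{proposition}

\begin{proof}
By \eqref{eq:uj}, $|(X+z+j)u_j|\le C(\|u\|+\|f\|)$. Also $|Uu_j|=L|u_{j+1}|$. Apply Lemma \ref{lem:casimir} to the components of $u_j$ for $j<p$, with $z+j$ in place of $z$. Together with \eqref{eq:gapineq} and Lemma \ref{lem:red}, this gives for $|\Im z|\ge1$
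\[
\|u\|^2\le C\|u\|\|f\|+C\Big(\frac1L+\frac{L^2}{|\Im z|}\Big)\|u\|^2 .
\]
Choose $L$ large, and then $T$.

If $V=0$, take $L=1$. Then $r_j=0$, and $\mathcal E$ can be replaced by $|u_j|\|f\|$ in each inequality involving $u_j$. We get $|u_p|\le C\|f\|$ and
\[
|u_j|\le C\|f\|+C|\Im z|^{-1}(\|f\|+|u_{j+1}|).
\]
Descending induction on $j$ concludes.
\end{proof}

\subsection{The large vertical frequency case}

\begin{lemma}\label{lem:vert}
If $v$ is smooth and $\DV v=\kappa^2v$ with $\kappa\ge1$, then
\[
\langle(\dot b+2b)(D)v,v\rangle\le C_L\kappa^{-1}|v|_*^2 .
\]
If $d=2$, the same bound holds for the absolute value.
\end{lemma}

\begin{proof}
Put $F_i=\eta_ib$. Since $|\cdot|_*$ is $SO(d)$-invariant, $|R_{ij}v|_*\le\kappa|v|_*$. Expanding the commutator and integrating by parts gives
\[
\sum_{i,j}\langle[U_j,F_i(D)]v,R_{ij}v\rangle=\mathcal O_L(\kappa|v|_*^2).
\]
Now insert \eqref{eq:UF}. The term containing $X$ vanishes, because $\partial_jF_i$ is symmetric in $i,j$ while $R_{ij}$ is antisymmetric. Hence
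\[
I:=\sum_{i,j,k}\langle(\partial_kF_i)(D)R_{kj}v,R_{ij}v\rangle=\mathcal O_L(\kappa|v|_*^2).
\]
Write $\nabla b=-\eta b_1$, where $b_1\ge0$ is radial. Then $\partial_kF_i=\delta_{ik}b-\eta_i\eta_kb_1$, so
\[
I=2\kappa^2\langle b(D)v,v\rangle-\sum_j\Big\|\sum_k(\eta_kb_1^{1/2})(D)R_{kj}v\Big\|_{L^2}^2 .
\]
For an antisymmetric array $(\omega_{kj})$ with values in a Hilbert space,
\[
\sum_j\Big\|\sum_k\eta_k\omega_{kj}\Big\|^2\le|\eta|^2\sum_{k<j}\|\omega_{kj}\|^2,
\]
with equality if $d=2$. (Rotate $\eta$ to a coordinate axis.) Apply this to $\omega_{kj}=R_{kj}v$ in the spectral representation of $D$, and use $|\eta|^2b_1=-\dot b$. We obtain $I\ge\kappa^2\langle(2b+\dot b)(D)v,v\rangle$, with equality if $d=2$.
\end{proof}

\begin{proposition}\label{prop:fred}
Assume that $\Re z\ge v_+-1+\delta$, or that $d=2$ and \eqref{eq:gap} holds. Then $P-z$ has finite dimensional kernel and closed range.
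\end{proposition}

\begin{proof}
Let $F\in C_c^\infty$ be radial and equal to $1$ on $\supp b$, and let $K\ge1$. Sum Lemma \ref{lem:vert} over the eigenspaces of $\DV$ with $\kappa>K$, for each component of $u_j$. For $j<p$ this gives
\[
\langle(\dot b+2b)(D)u_j,u_j\rangle\le C_LK^{-1}\|u\|^2+C\|\Pi_KF(D)u_j\|_{L^2}^2,
\]
and the same bound for the absolute value if $d=2$. In the first case, adding $\|a(D)u_j\|_{L^2}^2$ to both sides of \eqref{eq:energy} gives
\[
\delta\|a(D)u_j\|_{L^2}^2\le\tfrac12\langle(\dot b+2b)(D)u_j,u_j\rangle+C\mathcal E .
\]
In the second case we use \eqref{eq:gapineq}. In both cases Lemma \ref{lem:red} yields
\[
\|u\|^2\le C\|u\|\|f\|+(CL^{-1}+C_LK^{-1})\|u\|^2+C\sum_{j<p}\|\Pi_KF(D)u_j\|_{L^2}^2 .
\]
Choose $L$ large, and then $K$. The last sum is a compact term by Lemma \ref{lem:compact}, which proves the claim.
\end{proof}

\subsection{Invertibility}

\begin{lemma}\label{lem:modes}
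On each eigenspace of $\DV$ in $\Hs^{p,q}$, the operator $-X-z$ is Fredholm of index zero for $\Re z>-s$, and its inverse is meromorphic there.
\end{lemma}

\begin{proof}
For $u$ in a fixed eigenspace, the components of $u_j$ lie in finitely many $SO(d)$-types. So $u_j=\Pi_Ku_j$ for a fixed $K$. By Lemmas \ref{lem:red} and \ref{lem:compact}, $-X-z$ is semi-Fredholm for $\Re z>-s$. It is invertible for large $\Re z$. Constancy of the index and the analytic Fredholm theorem conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $\delta=\varepsilon/2$ and $c\in[V_-,V_+]$. Proposition \ref{prop:high} holds uniformly for the potentials $\theta V+(1-\theta)c$, $0\le\theta\le1$, whose real parts take values in $[v_-,v_+]$.

For $\theta=0$, the operator $-X+c-z$ is injective with closed range. By Lemma \ref{lem:modes} it is onto on each eigenspace of $\DV$, and these span a dense subspace. So it is invertible. The method of continuity gives invertibility at $\theta=1$, with the bound of Proposition \ref{prop:high}.
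\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii), of (iv) outside $\mathcal B$, and of Corollary \ref{cor}]
By Proposition \ref{prop:fred}, $P-z$ is semi-Fredholm in $\{\Re z>V_+-1\}$. For $n=3$ it is also semi-Fredholm in each component of $\{\Re z>V_+-s\}\setminus\mathcal B$. Each of these connected regions contains points of invertibility, by (i). Hence the index is zero and the resolvent is meromorphic, with poles of finite rank.

Since $\rho\ge1$, part (i) and the Hille--Yosida bound confine the poles to be counted to a compact subset of these regions. So they are finite in number.

For the corollary, restrict $P$ to the kernel of $\sum_{\Re z_j>\gamma}\Pi_j$. Its resolvent is bounded in $\{\Re z\ge\gamma\}$, and the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN} gives the remainder estimate.
\end{proof}

\begin{remark}
As an operator $C^\infty\to\mathcal D'$, the resolvent does not depend on $s$, even in the gaps between bands. Indeed, for $s<s'$ both $\Hs^s$ and $\Hs^{s'}$ embed in $\Hs^{s,s'}$, where $P-z$ is injective for large $|\Im z|$ by Proposition \ref{prop:high}. The agreement extends by analytic continuation.
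\end{remark}

\section{Lower bounds inside the bands}

In this section $V$ is the original potential, $p=q=s$ and $L=1$. Fix $z\in\mathcal B$ with $\Re z>V_+-s$, and fix $k$ with $v:=\Re z+\rho+k\in[V_-,V_+]$. Then $s>\rho+k$.

The frame flow is mixing \cite{Mo}, so some $x\in FM$ has a dense forward orbit. After conjugating $\Gamma$, we may assume $x=\Gamma\cdot1$. On the open Bruhat cell use the coordinates
\[
g=e^{\tau X}\,\mathsf m\,e^{\xi\cdot S}e^{y\cdot U},\qquad\mathsf m\in SO(d).
\]
By \eqref{eq:comm},
\[
U_i=\partial_{y_i},\qquad X=\partial_\tau-\xi\cdot\partial_\xi+y\cdot\partial_y,\qquad S_i\tau=-2y_i .
\]
Let $\Theta_\lambda=e^{i\lambda\tau}$. If $d=2$ we also allow $\Theta_\lambda=e^{i\lambda\theta}$ with $\lambda\in\mathbb Z$, where $\mathsf m=e^{\theta R_{12}}$. In that case $S\theta=2(-y_2,y_1)$. In both cases $U\Theta_\lambda=0$.

\begin{lemma}\label{lem:osc}
For each $T>0$, the segment $\{e^{\tau X}:0\le\tau\le T\}$ has a neighborhood $\mathcal N$ with the following property. If $B$ is smooth and compactly supported in the cell, and $\supp B\cap\{y=0\}\subset\mathcal N$, then as $|\lambda|\to\infty$
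\[
C^{-1}\|B_0\|-o(1)\le|\lambda|^\rho\,|(\Theta_\lambda B)^\Gamma|\le C\|B_0\|+o(1).
\]
Here $\|B_0\|^2=\int|B(\tau,\mathsf m,\xi,0)|^2\,d\tau\,d\mathsf m\,d\xi$, and $C$ does not depend on $T$ or $B$.
\end{lemma}

\begin{proof}
We treat $e^{i\lambda\tau}$. The other case differs by a rotation of $y$.

If $B$ vanishes near $\{y=0\}$, then $S\tau\ne0$ on its support. Integrating by parts $s$ times writes $\Theta_\lambda B=\sum_{|\beta|\le s}S^\beta g_\beta$ with $g_\beta=\mathcal O(|\lambda|^{-s})$ supported in $\supp B$. So $|(\Theta_\lambda B)^\Gamma|=\mathcal O(|\lambda|^{-s})=o(|\lambda|^{-\rho})$. We may thus assume that $\supp B\subset\mathcal N$ and that $y$ is small on $\supp B$.

The set $\{e^{\tau X}e^{\xi\cdot S}\}$ injects into $FM$. Otherwise $\Gamma$, which has no unipotent elements, would contain some $e^{\xi\cdot S}e^{tX}e^{-\xi\cdot S}$ with $t\neq0$, and $x$ would be forward asymptotic to a closed orbit. By compactness, $\mathcal N\cdot\{e^{\xi\cdot S}:|\xi|\le1\}$ injects for small $\mathcal N$.

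Convolving $w$ with a nonnegative Schwartz function whose Fourier transform is supported in the unit ball gives a comparable weight $\tilde w$. The operator $\tilde w(D)$ enlarges supports by at most $1$ along stable leaves. Hence $|(\Theta_\lambda B)^\Gamma|$ is comparable to $\|w(D)(\Theta_\lambda B)\|_{L^2(G)}$, with constants independent of $T$ and $B$.

To compute the latter norm, use the coordinates $g=e^{\tau'X}\mathsf m'e^{y'\cdot U}e^{\xi'\cdot S}$. In them $S=\partial_{\xi'}$ and Haar measure is $d\tau'd\mathsf m'dy'd\xi'$. They agree with the first coordinates on $\{y=0\}$, and
\[
y=y'+\mathcal O(|y'|^2),\qquad\tau=\tau'-2y'\cdot\xi'+\mathcal O(|y'|^2).
\]
Substitute $y'=y''/\lambda$. For fixed $(\tau',\mathsf m',y'')$, the function $e^{-i\lambda\tau'}\Theta_\lambda B$ converges in $L^2(d\xi')$ to $e^{-2iy''\cdot\xi'}B|_{y=0}$. Integration by parts in $\xi'$ bounds the $L^2(d\xi')$ norm of $w(D)(\Theta_\lambda B)$ by $C_B(1+|y''|)^{-s}$. Since $2s>d$, dominated convergence and Plancherel's theorem give
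\[
|\lambda|^d\|w(D)(\Theta_\lambda B)\|_{L^2(G)}^2\longrightarrow2^{-d}\|w\|_{L^2(\R^d)}^2\|B_0\|^2 .\qedhere
\]
\end{proof}

Put $h(\tau)=\int_0^\tau(\Re V(\Phi_tx)-v)\,dt$, a Lipschitz function.

\begin{lemma}\label{lem:hardy}
The infimum of $\int(\psi')^2e^{2h}\big/\int\psi^2e^{2h}$ over nonzero real $\psi\in C_c^\infty(0,\infty)$ is zero.
\end{lemma}

\begin{proof}
Let $I(x',T)=\int_0^T(\Re V(\Phi_tx')-v)\,dt$ for $x'\in FM$ and $T\ge0$. The orbit of $x$ follows any given orbit segment arbitrarily closely at arbitrarily late times.

Suppose that $I$ is unbounded both above and below. For any $K$ there are $2<t_1<t_2<t_3<t_4$ with $h(t_2)\ge h(t_1)+K$ and $h(t_3)\ge h(t_4)+K$. A cutoff equal to $1$ on $[t_1,t_4]$ and supported in $[t_1-1,t_4+1]$ has quotient $\mathcal O(e^{-2K})$.

Suppose instead that $I\ge-K$. By superadditivity, $\min I(\cdot,T)\le T(V_--v)\le0$ for every $T$. If $I(x',T)\le0$, the cocycle identity gives $|I(x',t)|\le K$ for $0\le t\le T$. So $h$ has uniformly bounded oscillation on arbitrarily long intervals, and dilates of a fixed bump function have quotient tending to zero. The case $I\le K$ is symmetric and uses $v\le V_+$.
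\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii), and of (iv) inside $\mathcal B$]
Let $\psi\in C_c^\infty(0,T)$. Choose $\phi(\mathsf m,\xi)$ supported near $(1,0)$ with $L^2$ norm $1$, and $\chi_0\in C_c^\infty(\R^d)$ equal to $1$ near $0$. The function
\[
E(g)=\exp\Big(\int_0^\tau\big(V(ge^{-tX})-z\big)dt\Big)\,\phi(\mathsf m,e^\tau\xi)\,(e^{-\tau}y_1)^k\,\chi_0(e^{-\tau}y)
\]
solves $(P-z)E=0$. Hence $(P-z)(\psi(\tau)E)=-\psi'(\tau)E$.

Since $U^\beta(V\circ\Phi_{-t})=e^{-|\beta|t}(U^\beta V)\circ\Phi_{-t}$, the unstable derivatives of the exponent are bounded uniformly in $\tau\ge0$. At $y=0$, the factor $y_1^k$ has nonzero derivatives only in order $k\le s$. If $\supp\phi$ is small enough in terms of $T$, it follows that
\[
\sum_{j\le s}\int\big|U^{\otimes j}E(\tau,\mathsf m,\xi,0)\big|^2\,d\mathsf m\,d\xi\asymp e^{2h(\tau)},\qquad0\le\tau\le T,
\]
with constants independent of $T$.

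Set $u_\lambda=(\Theta_\lambda\psi E)^\Gamma$. Put $z_\lambda=z-i\lambda$ if $\Theta_\lambda=e^{i\lambda\tau}$, and $z_\lambda=z$ if $\Theta_\lambda=e^{i\lambda\theta}$. Then $(P-z_\lambda)u_\lambda=-(\Theta_\lambda\psi'E)^\Gamma$. Lemma \ref{lem:osc}, applied to each unstable derivative, gives
\[
\limsup_{|\lambda|\to\infty}\frac{\|(P-z_\lambda)u_\lambda\|^2}{\|u_\lambda\|^2}\le C\,\frac{\int(\psi')^2e^{2h}}{\int\psi^2e^{2h}} .
\]
By Lemma \ref{lem:hardy} the right side can be made arbitrarily small. This proves (ii).

For $n=3$ use $e^{i\lambda\theta}$. We have $\|u_\lambda\|\gtrsim|\lambda|^{-\rho}$, while $u_\lambda=\mathcal O(|\lambda|^{-\infty})$ in $\mathcal D'$. So $u_\lambda/\|u_\lambda\|$ tends weakly to zero in $\Hs^s$, and $P-z$ cannot be Fredholm.
\end{proof}

\section{Real resonances in dimension $n\ge4$}

From now on $V=0$ and $n\ge4$.

\subsection{Symmetric tensors}
Let $\Delta_m$ be the Bochner Laplacian on trace-free symmetric $m$-tensors on $M$, and let $\zeta=e_{n-1}+ie_n$. The map sending a tensor $u$ to the function $g\mapsto u_{ge_0}(g\zeta,\dots,g\zeta)$ is a multiple of an isometry onto a closed subspace $\mathcal T_m\subset L^2(FM)$. It intertwines $\Delta_m$ with $\Delta=-\sum_aA_a^2$.

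\begin{lemma}\label{lem:qc}
Let $-\rho<z<0$ and $m\ge\rho^2$. If $m-z(z+d)\in\spec\Delta_m$, then $z$ is a resonance. For $s>-z$ it is an eigenvalue of $-X$ on the eigenspace $\{\DV=m(m+d-2)\}$ of $\Hs^s$.
\end{lemma}

\begin{proof}
The Casimir operator acts on these tensors as $m(m+n-2)-\Delta_m$ and commutes with the divergence. So the divergence lowers eigenvalues by $2m+n-3$. Our eigenvalue is smaller than $2m$, hence its eigentensors are divergence-free.

We now use \cite[\S5.2, Theorem 6]{DFG}. For $z\notin-\rho-\frac12\mathbb Z_{\ge0}$, it identifies the trace-free divergence-free eigentensors of eigenvalue $m-z(z+d)$ with the distributional solutions of $(X+z)u=0$, $Uu=0$, taking values in trace-free symmetric $m$-tensors on $\R^d$ and equivariant under $SO(d)$. Such a solution has wavefront set in $E_u^*$. This is the standard criterion for $z$ to be a pole of the continued resolvent on the associated bundle over $SM$; see \cite[Theorem 2]{DG} and \cite[\S1.1]{KW}. By uniqueness of continuation, $z$ is a pole of the resolvent in Lemma \ref{lem:modes}.
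\end{proof}

\subsection{Resonances created by a hyperplane}
Let $H\subset\HH^n$ be any hyperplane and let $\Gamma_H$ be its stabilizer in $\Gamma$. The manifold $Y=\Gamma_H\backslash H$ is complete and connected, but need not be compact.

\begin{proposition}\label{prop:hyper}
Let $0\le\alpha<(n-3)/2$ and suppose $\alpha(n-2-\alpha)\in\spec\Delta_Y$. Then
\[
\dist\big(m+(1+\alpha)(n-2-\alpha),\,\spec\Delta_m\big)\to0
\]
as $m\to\infty$ through even integers. Consequently there are real resonances $z_m\to-1-\alpha$, given by Lemma \ref{lem:qc}.
\end{proposition}

\begin{proof}
The last statement follows from the first, since $-z(z+d)=(1+\alpha)(n-2-\alpha)$ at $z=-1-\alpha>-\rho$.

\emph{Step 1: an exact eigentensor on $\HH^n$.} Let $e$ be a unit normal to $H$ in Minkowski space. On $G$ define
\[
c_a(g)=\langle ge_a,e\rangle,\quad t=c_0,\quad c'=(c_1,\dots,c_{n-2}),\quad\beta=c_{n-1}+ic_n .
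\]
Then $|\beta|^2=1+t^2-|c'|^2$, $A_at=c_a$ and $A_ac_b=\delta_{ab}t$. Put $Z=A_{n-1}+iA_n$ and $\Delta_0=-\sum_{a\le n-2}A_a^2$, so that
\[
Zt=\beta,\qquad Z\beta=0,\qquad\bar Z\beta=2t,\qquad Zc'=0 .
\]
We say that $u$ has weight $m$ if $J_{n-1,n}u=imu$. This holds for $\beta^m$ and for elements of $\mathcal T_m$. On functions of weight $m$ we have $[Z,\bar Z]=2m$, hence
\begin{equation}\label{eq:weitz}
\Delta=m-Z\bar Z+\Delta_0 .
\end{equation}

Let $\nu=m+\frac{n-2}2$, $\omega(t)=(1+t^2)^{-\nu}$ and $W_m=m^{d/4}\beta^m\omega(t)$. Then
\[
(Z\bar Z-\Delta_0)(\beta^m\omega)=\beta^m\big[(1+t^2)\omega''+(2m+n)t\omega'+2m\omega\big]=-(n-2)\beta^m\omega .
\]
Thus $\Delta W_m=(m+n-2)W_m$. Where $\beta\ne0$, we also have for $1\le a\le n-2$
\begin{equation}\label{eq:Wder}
A_aW_m=\frac{c_a}\beta ZW_m,\qquad
\bar ZW_m=\frac{2t}\beta\Big(\frac{\nu|c'|^2}{1+t^2}-\frac{n-2}2\Big)W_m .
\end{equation}

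\emph{Step 2: concentration.} The equations $t=0$, $c'=0$ define a submanifold $\Lambda\subset G$ of codimension $d$. Since
\[
|W_m|^2=m^{d/2}\Big(1-\frac{|c'|^2}{1+t^2}\Big)^m(1+t^2)^{-m-n+2},
\]
the measures $|W_m|^2dg$ converge to $\mu=\pi^{d/2}\delta(t)\delta(c')\,dg$, with Gaussian bounds at scale $m^{-1/2}$ on compact sets. The measure $\mu$ is invariant under the stabilizer of $H$ acting on the left. It is invariant under $G_0\times SO(2)$ acting on the right, where $G_0=SO_0(1,n-2)$.

For even $m$, the function $W_m$ is $\Gamma_H$-invariant. If $\gamma\notin\Gamma_H$, the set $\Lambda\cap\gamma^{-1}\Lambda$ lies over $H\cap\gamma^{-1}H$. So the limits of $|W_m|^2dg$ and $|W_m\circ\gamma|^2dg$ are mutually singular. By Cauchy--Schwarz, these $\gamma$ contribute $o(1)$ to the finite sum
\[
\|(W_mB)^\Gamma\|_{L^2}^2=\sum_{\gamma}\int_GW_mB\;\overline{(W_mB)\circ\gamma}\,dg,\qquad B\in C_c(G).
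\]
Therefore
\begin{equation}\label{eq:norm}
\|(W_mB)^\Gamma\|_{L^2}\longrightarrow\Big\|\sum_{\gamma\in\Gamma_H}B\circ\gamma\Big\|_{L^2(\Gamma_H\backslash\Lambda,\mu)} .
\end{equation}

\emph{Step 3: the limit operator.} Let $K_0=SO(n-2)\times SO(2)$. We claim that $\alpha(n-3-\alpha)$ is in the spectrum of $\Delta_0$ on the $K_0$-invariant functions in $L^2(\Gamma_H\backslash\Lambda)$. This is a weak form of the restriction theorem of \cite{SV}.

Let $\varphi^l_\lambda(r)$ be the radial eigenfunction on $\HH^l$ with eigenvalue $\lambda$ and value $1$ at $r=0$. For $\lambda=\sigma(l-1-\sigma)$ with $0\le\sigma\le(l-1)/2$, it is positive, it dominates $|\varphi^l_{\lambda'}|$ for $\lambda'\ge\lambda$, and $r^{-1}\log\varphi^l_\lambda(r)\to-\sigma$. Consequently, for a finite positive measure $\varsigma$ on $[0,\infty)$ and $0\le\sigma<(l-1)/2$, the integral $\int\varphi^l_\lambda(r)\,d\varsigma(\lambda)$ has exponential rate $-\sigma$ if and only if $\inf\supp\varsigma=\sigma(l-1-\sigma)$.

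Take $f\in L^2(Y)$ whose spectral measure $\varsigma_f$ is nonzero and supported close to $\alpha(n-2-\alpha)$. Write $\inf\supp\varsigma_f=\alpha'(n-2-\alpha')$, with $\alpha'$ close to $\alpha$. Let $\hat f(g)=f(ge_0)$ on $\Gamma_H\backslash\Lambda$, and let $\varsigma_{\hat f}$ be its spectral measure for $\Delta_0$. Under $\mu$, the pair $(ge_0,ge_1)$ is distributed by a multiple of the Liouville measure of $H$. The spherical mean value formulas for $H$ and for $G_0$ thus give
\[
\mathrm{const}\cdot\int\varphi^{n-1}_\lambda(r)\,d\varsigma_f=\langle e^{rA_1}\hat f,\hat f\rangle=\int\varphi^{n-2}_\lambda(r)\,d\varsigma_{\hat f}.
\]
Comparing rates, we find $\inf\supp\varsigma_{\hat f}=\alpha'(n-3-\alpha')$. The claim follows since the spectrum is closed.

Fix $\delta>0$. By Nelson's theorem, the compactly supported smooth $K_0$-invariant functions form a core for $\Delta_0$. So there is such a function $F$ with
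\[
\|F\|_{L^2}=1,\qquad\|(\Delta_0-\alpha(n-3-\alpha))F\|_{L^2}\le\delta/2 .
\]

\emph{Step 4: quasimodes.} Write $F=\sum_{\gamma\in\Gamma_H}F_0\circ\gamma$, with $F_0\in C_c^\infty(\Lambda)$ invariant under $K_0$. Extend $F_0$ to $B_1\in C_c^\infty(\{\beta\ne0\})$ of weight $0$, and put $B=B_1-t\bar\beta^{-1}\bar ZB_1$. Then $B$ has weight $0$, and on $\Lambda$ we have $B=F_0$, $\bar ZB=0$ and $\Delta_0B=\Delta_0F_0$. By \eqref{eq:weitz} and \eqref{eq:Wder},
\[
(\Delta-m-n+2)(W_mB)=W_m\Delta_0B+r_1+Zr_2,
\]
where
\[
r_1=2W_m\sum_{a\le n-2}\frac{c_a}\beta ZA_aB-(\bar ZW_m)ZB,\qquad
r_2=-W_m\Big(\bar ZB+2\sum_{a\le n-2}\frac{c_a}\beta A_aB\Big).
\]
By \eqref{eq:Wder} and the Gaussian bounds, $r_1$ and $r_2$ are $\mathcal O(m^{-1/2})$ in $L^2(G)$, with fixed compact support.

Put $v_m=(W_mB)^\Gamma$ and $\lambda_\alpha=n-2+\alpha(n-3-\alpha)=(1+\alpha)(n-2-\alpha)$. For smooth $h$ on $FM$, \eqref{eq:norm} gives
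\begin{equation}\label{eq:quasi}
|\langle(\Delta-m-\lambda_\alpha)v_m,h\rangle|\le\tfrac\delta2\|h\|_{L^2}+o(1)\big(\|h\|_{L^2}+\|\bar Zh\|_{L^2}\big).
\end{equation}

Let $v_m'$ be the orthogonal projection of $v_m$ onto $\mathcal T_m$. We claim that $\|v_m'\|_{L^2}\to1$. On $\Lambda$ one has $g\zeta/\beta=e+i\vartheta$, where $\vartheta$ is a unit vector tangent to $H$ at $ge_0$. The map $g\mapsto(ge_0,\vartheta)$ identifies $\Lambda/K_0$ with the unit tangent bundle of $H$. By Stone--Weierstrass, $F_0$ is a uniform limit, with supports in a fixed compact set, of restrictions of finite sums
\[
B'=\sum_l\phi_l(ge_0)\,p_l(g\zeta/\beta),
\]
with $\phi_l\in C_c^\infty(\HH^n)$ and $p_l$ polynomial. For large $m$, the function $W_mB'$ is a homogeneous polynomial of degree $m$ in $g\zeta$, with coefficients depending on $ge_0$. So $(W_mB')^\Gamma\in\mathcal T_m$. As $W_mB'$ is exponentially small away from $\Lambda$, formula \eqref{eq:norm} applies to $B-B'$. This proves the claim.

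\emph{Step 5: conclusion.} Suppose that $\dist(m+\lambda_\alpha,\spec\Delta_m)\ge\delta$ for infinitely many even $m$. For these $m$, let $h_m=(\Delta-m-\lambda_\alpha)^{-1}v_m'\in\mathcal T_m$. Then $\|h_m\|_{L^2}\le\delta^{-1}+o(1)$, and by \eqref{eq:weitz}
\[
\|\bar Zh_m\|_{L^2}^2\le\langle(\Delta-m)h_m,h_m\rangle=\mathcal O(1).
\]
Now \eqref{eq:quasi} gives
\[
\|v_m'\|_{L^2}^2=\langle(\Delta-m-\lambda_\alpha)v_m,h_m\rangle\le\tfrac12+o(1),
\]
which contradicts $\|v_m'\|_{L^2}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(i)]
If $Y$ is compact, Proposition \ref{prop:hyper} applies with $\alpha=0$. We obtain eigenvalues $z_m\to-1$ whose eigenvectors lie in distinct eigenspaces of $\DV$. These eigenvectors are orthogonal in $\Hs^s$, so $-X+1$ is not Fredholm.
\end{proof}

\subsection{A hyperplane with low essential spectrum}

\begin{proposition}\label{prop:example}
For every $\delta>0$ there are a closed oriented hyperbolic $n$-manifold and a hyperplane $H$ such that $\inf\spec_{\mathrm{ess}}\Delta_Y<\delta$.
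\end{proposition}

\begin{proof}
Let $\mathbb K=\mathbb Q(\sqrt2)$, with ring of integers $\mathcal O$. Realize $\HH^n$ using the form $Q=-\sqrt2x_0^2+x_1^2+\dots+x_n^2$, whose Galois conjugate is positive definite. For $N\ge3$, the principal congruence subgroup $\Gamma(N)\subset SO_0(Q,\mathcal O)$ is torsion-free and cocompact. Call a hyperplane \emph{rational} if it has a normal vector in $\mathbb K^{n+1}$. The stabilizer in $\Gamma(N)$ of a rational hyperplane acts cocompactly on it.

\emph{Two hyperplanes.} Let $H_1,H_2$ be orthogonal to $e_1$ and $ae_0+e_1$, where $a\in\mathbb K$ and $0<\sqrt2a^2<1$. Their distance $\ell$ satisfies $\cosh^2\ell=(1-\sqrt2a^2)^{-1}$. The numbers $4\cosh^2\ell$ so obtained are dense in $(4,\infty)$, and their conjugates lie in $(0,4]$. The elements of $\mathcal O$ with conjugate in $(0,4]$ form a discrete set. So we can take $\ell$ arbitrarily large with $4\cosh^2\ell\notin\mathcal O$.

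Let $v_1,v_2\in\mathcal O^{n+1}$ be normals to $H_1,H_2$. For $\gamma\in\Gamma(N)$, the number $Q(\gamma v_i,v_j)-Q(v_i,v_j)$ lies in $N\mathcal O$ and has bounded conjugate. So it is zero or has absolute value at least a constant times $N^2$. If it is zero and $i=j$, then $\gamma v_i=v_i$, by definiteness of the conjugate form. Hence, for large $N$, distinct hyperplanes in $\Gamma(N)\{H_1,H_2\}$ are at distance at least $\ell$. In particular none of them separates $H_1$ from $H_2$. Let $\mathcal C$ be the closed complementary region that has both $H_1$ and $H_2$ as faces. Its stabilizer $\Gamma_{\mathcal C}\subset\Gamma(N)$ acts freely and cocompactly on it.

\emph{The manifold.} Let $M$ be the double of $\Gamma_{\mathcal C}\backslash\mathcal C$. Its group $\Gamma$ is the orientation preserving subgroup of the group $\hat\Gamma\subset O(Q,\mathbb K)$ generated by $\Gamma_{\mathcal C}$ and the reflections in the faces of $\mathcal C$. The regions $\gamma\mathcal C$, $\gamma\in\hat\Gamma$, tile $\HH^n$. Their walls are at mutual distance at least $\ell$.

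The product of the reflections in $H_1$ and $H_2$ lies in $\Gamma$, and $e^{\pm2\ell}$ are eigenvalues of its adjoint action. They are not both algebraic integers, since $4\cosh^2\ell=2+e^{2\ell}+e^{-2\ell}$. So $\Gamma$ is not arithmetic. By \cite[Theorem 1.1]{BFMS}, a non-arithmetic finite volume hyperbolic manifold has finitely many maximal closed totally geodesic submanifolds of dimension at least $2$. The hyperplanes with cocompact stabilizer in $\Gamma$ therefore form a locally finite family, which contains the walls. Rational hyperplanes are dense, so there is a rational $H$ for which $Y$ is not compact.

\emph{The pieces of $Y$.} The walls cut $H$ into pieces $H\cap\gamma\mathcal C$. The hyperplane $H'=\gamma^{-1}H$ is rational. Its stabilizer in $\Gamma(N)$ is cocompact and preserves the locally finite subdivision of $H'$ by $\Gamma(N)\{H_1,H_2\}$. So the stabilizer of $H'\cap\mathcal C$ in $\Gamma_{\mathcal C}$ acts cocompactly on $H'\cap\mathcal C$. Since $\gamma\Gamma_{\mathcal C}\gamma^{-1}\subset\Gamma$, each piece has compact image in $Y$.

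Thus $Y$ is cut into infinitely many compact pieces. Each has nonempty totally geodesic boundary, with a collar of width $\ell/2$. On each piece, the function $\min(1,\dist(\cdot,\text{boundary}))$ has Rayleigh quotient at most
\[
\int_0^1\cosh^{n-2}r\,dr\Big/\int_1^{\ell/2}\cosh^{n-2}r\,dr ,
\]
which is smaller than $\delta$ for large $\ell$. Extended by zero, these functions are mutually orthogonal for both the $L^2$ product and the Dirichlet form. The min-max principle concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(ii)]
Apply Proposition \ref{prop:example} with $\delta=\varepsilon(n-2-\varepsilon)$, and let $\lambda_0=\inf\spec_{\mathrm{ess}}\Delta_Y$. We claim that $\spec\Delta_Y\cap[0,\delta)$ is an infinite set.

If it were finite, $\lambda_0$ would be an isolated eigenvalue of infinite multiplicity, and $\Delta_Y-\lambda_0$ would have finitely many negative eigenvalues counted with multiplicity. This contradicts a theorem of Devyver \cite[Theorem 1.2]{De}: on a complete connected manifold, a Schr\"odinger operator that is bounded below and has finite Morse index has a finite dimensional $L^2$ kernel.

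So infinitely many $\alpha\in(0,\varepsilon)$ satisfy the hypothesis of Proposition \ref{prop:hyper}. The closure of the set of real resonances contains all the points $-1-\alpha$. Hence there are infinitely many resonances in $(-1-\varepsilon,-1)$.

Finally, a meromorphic continuation of the resolvent to $\{\Re z>-\rho\}$ would agree with that of Lemma \ref{lem:modes} on each eigenspace of $\DV$. It would then have infinitely many poles in the compact set $[-1-\varepsilon,-1]$, which is impossible.
\end{proof}

\begin{thebibliography}{BFMS}

\bibitem[Ag]{Ag} I. Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290.

\bibitem[BFMS]{BFMS} U. Bader, D. Fisher, N. Miller, M. Stover, \emph{Arithmeticity, superrigidity, and totally geodesic submanifolds}, Ann. of Math. 193 (2021), 837--861.

\bibitem[BT]{BT} M. Belolipetsky, S. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011), 1455--1469.

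\bibitem[BLS]{BLS} M. Burger, J.-S. Li, P. Sarnak, \emph{Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. 26 (1992), 253--257.

\bibitem[CG]{CG} M. Ceki\'c, C. Guillarmou, \emph{First band of Ruelle resonances for contact Anosov flows in dimension 3}, Comm. Math. Phys. 386 (2021), 1289--1318.

\bibitem[CL]{CL} M. Ceki\'c, T. Lefeuvre, \emph{Semiclassical analysis on principal bundles}, arXiv:2405.14846.

\bibitem[De]{De} B. Devyver, \emph{On the finiteness of the Morse index for Schr\"odinger operators}, Manuscripta Math. 139 (2012), 249--271; arXiv:1011.3390.

\bibitem[Dy]{Dy} S. Dyatlov, \emph{Spectral gaps for normally hyperbolic trapping}, Ann. Inst. Fourier 66 (2016), 55--82.

\bibitem[DFG]{DFG} S. Dyatlov, F. Faure, C. Guillarmou, \emph{Power spectrum of the geodesic flow on hyperbolic manifolds}, Anal. PDE 8 (2015), 923--1000.

\bibitem[DG]{DG} S. Dyatlov, C. Guillarmou, \emph{Pollicott--Ruelle resonances for open systems}, Ann. Henri Poincar\'e 17 (2016), 3089--3146.

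\bibitem[EO]{EO} S. Edwards, H. Oh, \emph{Spectral gap and exponential mixing on geometrically finite hyperbolic manifolds}, arXiv:2001.03377.

\bibitem[EN]{EN} K.-J. Engel, R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem[FT]{FT} F. Faure, M. Tsujii, \emph{Micro-local analysis of contact Anosov flows and band structure of the Ruelle spectrum}, Comm. Amer. Math. Soc. 4 (2024), 641--745.

\bibitem[GL]{GL} S. Gou\"ezel, C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006), 189--217.

\bibitem[GK]{GK} C. Guillarmou, B. K\"uster, \emph{Spectral theory of the frame flow on hyperbolic 3-manifolds}, with an appendix by C. Hadfield, Ann. Henri Poincar\'e 22 (2021), 3565--3617.

\bibitem[KKS]{KKS} D. Kelmer, O. Khalil, P. Sarkar, \emph{Strong spectral gap for geometrically finite hyperbolic manifolds}, arXiv:2603.20552.

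\bibitem[KW]{KW} B. K\"uster, T. Weich, \emph{Quantum-classical correspondence on associated vector bundles over locally symmetric spaces}, Int. Math. Res. Not. (2021), 8225--8296.

\bibitem[Mi]{Mi} J. Millson, \emph{A remark on Raghunathan's vanishing theorem}, Topology 24 (1985), 495--498.

\bibitem[Mo]{Mo} C. Moore, \emph{Exponential decay of correlation coefficients for geodesic flows}, Math. Sci. Res. Inst. Publ. 6 (1987), 163--181.

\bibitem[Na]{Na} J. Namazi, \emph{Spectral theory of frame flows on closed hyperbolic manifolds}, arXiv preprint, July 2026.

\bibitem[SV]{SV} B. Speh, T. N. Venkataramana, \emph{Discrete components of some complementary series}, arXiv:0902.4620.

\bibitem[TW]{TW} Y. L. Tong, S. P. Wang, \emph{Geometric realization of discrete series for semisimple symmetric spaces}, Invent. Math. 96 (1989), 425--458.

\bibitem[Wu]{Wu} W. Wu, \emph{Exponential mixing of frame flows in negative curvature}, arXiv:2612.32366.

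\end{thebibliography}
\end{document}
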